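\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{a4wide,amssymb,amsmath,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\htop}{h_{\operatorname{top}}}
\numberwithin{equation}{section}

\begin{document}

\title[Equilibrium states for typical impulsive semiflows]{Existence and uniqueness of equilibrium states for typical impulsive semiflows}
\author{Claude}
\date{Autonomous unpublished manuscript}
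\keywords{Impulsive Dynamical System, Equilibrium State, Tail Entropy, Grazing}
\subjclass[2020]{37A35, 37C20, 37D35, 34A37}

\begin{abstract}
We prove an analogue of Newhouse's theorem for impulsive semiflows on compact manifolds of any dimension. Under a recurrence condition on the flow and the impulsive set, a typical impulse gives a semiflow whose entropy is upper semicontinuous and for which every continuous potential has an equilibrium state. The measure of maximal entropy is unique whenever the entropy exceeds that of the trajectories without impulses. This holds for generic $C^\infty$ impulses on a cross-section with boundary, and for almost every analytic impulse on an analytic hypersurface having tangencies of any finite order with the flow. No hyperbolicity, expansiveness, injectivity or continuity of the impulsive time is assumed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
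\tableofcontents

\section{Introduction}

A trajectory of an impulsive semiflow follows a continuous flow until it reaches a set $D$. A map $I$ then moves it instantaneously to another point, from which it resumes its motion. Alves and Carvalho \cite{AC} began the ergodic theory of these systems. They showed that invariant probability measures may fail to exist, gave conditions under which they do exist, and proposed the study of topological entropy, the variational principle and physical measures.

Variational principles were later obtained in \cite{ACV,JS,BR,ABS}, under tube conditions or continuity assumptions on the impulsive time. Such assumptions allow one to glue each $p\in D$ to $I(p)$ and get a continuous semiflow. Equilibrium states were obtained in \cite{ACS,ABS,TP}, assuming in addition some form of expansiveness and specification. Periodic orbits for generic impulses are studied in \cite{STV}, and physical measures for impulsive Lorenz semiflows in \cite{AB}.

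Two kinds of discontinuity survive the gluing. A trajectory may touch the boundary of $D$, or it may \emph{graze} $D$, that is, be tangent to it. In both cases some nearby trajectories jump and others do not. In the second case the derivative of the semiflow is also unbounded. In general, neither can be removed by a small perturbation.

For $C^\infty$ maps of compact manifolds, the existence of equilibrium states needs no dynamical hypothesis. This is Newhouse's theorem \cite{N}, which rests on the work of Yomdin \cite{Y}; see also Buzzi \cite{Bu97}. The theorem is false for discontinuous maps \cite{Bu09} and for impulsive semiflows. One quadratic tangency is even enough for a $C^\infty$ impulsive semiflow on a surface to have infinite entropy. Our aim is to show that Newhouse's theorem is nevertheless true for typical impulses, in the presence of both kinds of discontinuity, and that the measure of maximal entropy is typically unique.

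\subsection{Impulsive dynamical systems}
Let $X$ be a compact manifold without boundary, of dimension $d\ge2$, embedded in the unit ball of some $\R^N$. Let $\varphi$ be the flow of a $C^\infty$ vector field $V$ on $X$. The \emph{impulsive set} $D$ is a compact domain with smooth, possibly empty, boundary in an embedded hypersurface $D'\subset X$. It need not be connected. The \emph{singular set} is
$$S=\partial D\cup\{p\in D: V(p)\in T_pD'\}.$$
An arc $\varphi_t(x)$, $0\le t\le T$, is called \emph{free} if it does not meet $D\setminus S$ for $0<t<T$. We work in either of two settings, both of which concern only $\varphi$ and $D$.

\begin{itemize}
\item[(T)] \emph{Transverse setting.} The field $V$ is transverse to $D'$, so that $S=\partial D$. If $\varphi_t(x)\in S$ for infinitely many $t>0$, then $\varphi_t(x)\in D\setminus S$ for some $t>0$.
\item[(A)] \emph{Analytic setting.} The objects $X\subset\R^N$, $V$ and $D'$ are real analytic, and no trajectory of $\varphi$ stays in $D'$ for a time interval of positive length. There is $K$ such that, for $n\ge K$, the times at which a free arc of duration at most $n$ is within $\exp(-n^K)$ of $S$ can be covered by $K$ intervals of length one.
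\end{itemize}

\begin{remark}
The recurrence conditions in (T) and (A) hold if every forward trajectory of $\varphi$ meets $D\setminus S$. More generally, it suffices that each point of $S$ be wandering for $\varphi$ or have a forward trajectory meeting $D\setminus S$. Indeed, $S$ is then covered by finitely many open sets, each of which a free arc can visit only within a time interval of bounded length.

If $\varphi$ has countably many periodic orbits, the condition in (T) also holds for a generic position of $\partial D$ in $D'$. For a generic $\partial D$ misses the periodic orbits, and by multijet transversality it contains at most $d-1$ points of any other orbit: the $d$-tuples of distinct points of $D'$ on a common orbit form countably many $(d-1)$-manifolds, and lying in $\partial D$ imposes $d$ conditions. Some recurrence condition is needed; see Example~\ref{ex.none}.
\end{remark}

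An \emph{impulse} is a $C^\infty$ map $I:D\to X$ with $I(D)\cap D=\emptyset$. The impulses form an open subset $\mathcal I$ of $C^\infty(D,X)$. Let $\tau_1(x)\in(0,+\infty]$ be the first time $t>0$ with $\varphi_t(x)\in D$. The \emph{impulsive trajectory} $\gamma_x$ equals $\varphi_t(x)$ for $0\le t<\tau_1(x)$, takes the value $I(\varphi_{\tau_1(x)}(x))$ at time $\tau_1(x)$, and continues from there by the same rule. The \emph{impulsive semiflow} is $\psi_t(x)=\gamma_x(t)$. It is defined for all $t\ge0$ and is Borel measurable \cite{AC}.

\subsection{Typical impulses}\label{se.typical}
In setting (T), typical will mean Baire generic in $\mathcal I$. In setting (A) we use random perturbations, in the manner of Kaloshin and Hunt \cite{KH}. Fix an impulse $I_0$. Let $\omega=(b_\alpha,u_\alpha)_{\alpha\in\mathbb N_0^N}$, where the $b_\alpha\in[-1,1]^N$ and $u_\alpha\in[-1,1]$ are independent and uniformly distributed. With $\pi$ the nearest point retraction onto $X$, put
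$$b_\omega(x)=\kappa\sum_\alpha e^{-|\alpha|^2}b_\alpha x^\alpha,\qquad u_\omega(x)=\kappa\sum_\alpha e^{-|\alpha|^2}u_\alpha x^\alpha,$$
$$I_\omega(p)=\varphi_{u_\omega(p)}\big(\pi(I_0(p)+b_\omega(p))\big).$$
Here $\kappa>0$ is any sufficiently small number. The $I_\omega$ form a compact subset of $\mathcal I$, which shrinks to $I_0$ as $\kappa\to0$. In setting (A) we take $I_0$ analytic on a neighborhood of $D$ in $D'$, and then so is every $I_\omega$.

\subsection{Entropy and pressure}
Let $\mathcal M_\psi(X)$ be the set of $\psi$-invariant probability measures, with the weak$^*$ topology. We write $h_\mu$ for the entropy of $\psi_1$ with respect to $\mu$.

Nearby trajectories jump at slightly different times, so we compare them in the mean. For curves $\gamma,\gamma':\R_0^+\to X$ set
$$\rho_n(\gamma,\gamma')=\max_{0\le i<n}\int_i^{i+1}|\gamma(t)-\gamma'(t)|\,dt .$$
The \emph{topological pressure} of a continuous $f:X\to\R$ is
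$$P(f)=\lim_{\eps\to0}\limsup_{n\to\infty}\frac1n\log\sup_E\sum_{x\in E}\exp\int_0^nf(\psi_t(x))\,dt,$$
where $E$ ranges over the sets with $\rho_n(\gamma_x,\gamma_y)>\eps$ for all distinct $x,y\in E$. For a continuous semiflow this is the usual pressure. We put $\htop(\psi)=P(0)$. An \emph{equilibrium state} of $f$ is a measure $\mu\in\mathcal M_\psi(X)$ with $h_\mu+\int f\,d\mu=P(f)$.

\subsection{Statement of results}

\begin{maintheorem}\label{the.A}
Assume {\rm(T)}. For every $I$ in a residual subset of $\mathcal I$:
\begin{enumerate}
\item $\mathcal M_\psi(X)$ is nonempty and compact, and for every $x\in X$ it contains all accumulation points of $\frac1T\int_0^T\delta_{\psi_t(x)}\,dt$ as $T\to\infty$;
\item $\mu\mapsto h_\mu$ is finite and upper semicontinuous on $\mathcal M_\psi(X)$;
\item every continuous $f:X\to\R$ has an equilibrium state, and
$$P(f)=\max\Big\{h_\mu+\int f\,d\mu:\mu\in\mathcal M_\psi(X)\Big\}.$$
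\end{enumerate}
\end{maintheorem}

Our main result allows grazing of any finite order.

\begin{maintheorem}\label{the.B}
Assume {\rm(A)}. For every analytic impulse $I_0$ and almost every $\omega$, the semiflow with impulse $I_\omega$ satisfies conclusions {\rm(1)--(3)} of Theorem~\ref{the.A}.
\end{maintheorem}

We call $\mu\in\mathcal M_\psi(X)$ \emph{impulsive} if $\tau_1<\infty$ almost everywhere. The set $\{\tau_1=\infty\}$ is forward invariant. Hence every invariant measure is a convex combination of an impulsive one and a $\varphi$-invariant one carried by $\{\tau_1=\infty\}$. The latter do not depend on $I$, so a choice of $I$ can give uniqueness only among the former.

\begin{maintheorem}\label{the.C}
Fix a continuous $f:X\to\R$. For a residual set of impulses in setting {\rm(T)}, and for almost every $I_\omega$ in setting {\rm(A)}, the following holds: if $P(f)\notin f(I(D))$, for instance if $P(f)>\max f$, then $f$ has at most one impulsive equilibrium state.
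\end{maintheorem}

Let $h_0$ be the supremum of the entropies of the $\varphi$-invariant probability measures carried by $\{\tau_1=\infty\}$, with $h_0=0$ if there are none. If $\htop(\psi)>h_0$, every measure of maximal entropy is impulsive, because entropy is affine. Taking $f=0$ above gives the next statement.

\begin{maincorollary}\label{co.D}
For a residual set of impulses in setting {\rm(T)}, and for almost every $I_\omega$ in setting {\rm(A)}, if $\htop(\psi)>h_0$ then $\psi$ has exactly one measure of maximal entropy.
\end{maincorollary}

The last result concerns Lebesgue typical points. In setting (T), let $D\psi_t(x)$ be the linearization along $\gamma_x$, computed by letting nearby trajectories make the same jumps at their nearby crossings of $D'$. It is the derivative of $\psi_t$ when the trajectory has no contact with $\partial D$, nor with $D$ at times $0$ and $t$. For a linear map $L$, let $\|L^\wedge\|$ be the product of its singular values greater than one.

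\begin{maintheorem}\label{the.E}
Assume {\rm(T)}. For every $I$ in a residual subset of $\mathcal I$ and every continuous $f$,
\begin{equation}\label{eq.volume}
\limsup_{n\to\infty}\frac1n\log\int_X e^{\int_0^nf(\psi_t(x))dt}\,\|D\psi_n(x)^\wedge\|\,dx\le P(f).
\end{equation}
Moreover, for Lebesgue almost every $x$, if $\frac1{n_k}\int_0^{n_k}\delta_{\psi_t(x)}\,dt\to\mu$ along integers $n_k\to\infty$, then
$$h_\mu\ge\limsup_{k\to\infty}\frac1{n_k}\log\|D\psi_{n_k}(x)^\wedge\|.$$
\end{maintheorem}

These are impulsive versions of Yomdin's inequality and of Burguet's bound for the entropy of physical measures \cite{Bur}. We do not prove that physical measures exist. We also leave open whether Theorem~\ref{the.B} holds for data which are only $C^\infty$.

\subsection{Overview}
Section~\ref{se.examples} contains examples. In Section~\ref{se.paths} we replace the quotient space of \cite{AC} by a compact space of trajectories, on which the dynamics is continuous.

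In Section~\ref{se.visits} we show that, for a typical impulse, \emph{every} trajectory approaches $S$ rarely. Qualitative general position arguments of this kind appear in \cite{L,C,P}. The use of interpolation and the separate treatment of close returns follow \cite{KH}.

In Section~\ref{se.tail} we prove that no entropy is left at small scales. In setting (T) we can then apply Yomdin's theorem. In setting (A) we cannot, because its constants depend on bounds for the derivatives. We use instead Weierstrass preparation to approximate close trajectories by a complex algebraic variety of small degree, and count them by the volume argument of Gromov \cite{G03}. For the tail entropy of analytic maps without singularities see \cite{BLY}, and for Yomdin theory of meromorphic maps see \cite{DV}.

Theorem~\ref{the.C} is proved in Section~\ref{se.unique} by differentiating the pressure along time changes. The relation between differentiability and uniqueness is classical \cite{W}; for time changes of suspension flows see \cite{IV}. Theorem~\ref{the.E} is proved in Section~\ref{se.leb}.

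\section{Examples}\label{se.examples}

We write $\mathbb T=\R/\mathbb Z$. The first example indicates the scope of the theorems, and the others show what can go wrong.

\begin{example}[Piecewise smooth maps and obstacles]
Let $B_1,\dots,B_k$ be compact smooth domains whose interiors cover a compact manifold $Y$. Take the vertical flow on $Y\times\mathbb T$ and $D=\bigcup_jB_j\times\{\frac12+\frac j{4k}\}$. Then (T) holds. An impulse with values in $Y\times(0,\frac12)$ gives a suspension of the map which equals $f_j$ on $B_j\setminus(B_1\cup\dots\cup B_{j-1})$, where the $f_j:B_j\to Y$ are arbitrary smooth maps.

Setting (A) includes any minimal linear flow on $\mathbb T^d$ with $D$ a small round sphere. Here grazing persists under perturbation.
\end{example}

\begin{example}[An open set of impulses with no invariant measure]\label{ex.none}
This is a variant of \cite[Example 2.2]{AC}. On $\mathbb T^2$ take $\theta'=1$, $s'=\sin^2\pi s$ and $D=\{0\}\times[0,\frac14]$. Let $I$ be any impulse with values in $\{\frac13<s<\frac23\}$. Every impulsive trajectory enters the forward invariant set $\{\frac14<s<1\}$, on which $s$ increases strictly. So there is no invariant probability measure. The circle $s=0$ violates the recurrence conditions in (T) and (A).
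\end{example}

\begin{example}[An impulse with no measure of maximal entropy]
On $\mathbb T^3$, with coordinates $(\theta,s,z)$, take $V=\partial_z$ and $D=D_0\cup D_1$, where $D_0=\{z=0\}$ and $D_1=\{z=\frac34,\ -\frac14\le s\le0\}$. Both (T) and (A) hold. Put
$$I(\theta,s,0)=(2\theta,s,\tfrac14+\tfrac18\cos2\pi s),\qquad I|_{D_1}\equiv(0,-\tfrac18,\tfrac12).$$
Trajectories with $s\in[-\frac14,0]$ end in one periodic orbit. For any other $s$ we get a suspension of the doubling map, with roof $\frac34-\frac18\cos2\pi s$. The supremum of the entropies is $\frac85\log2$ and is not attained. Thus the theorems do not hold for all impulses.
\end{example}

\begin{example}[A smooth impulse with infinite entropy]
On $\mathbb T^2$, with coordinates $(y,z)$, take $V=\partial_z$ and
$$D=\{z=0\}\cup\{(w^2,\tfrac12+\tfrac w4):|w|\le\tfrac12\}.$$
Then (A) holds. Put $I(y,0)=(g(y),\frac18)$ and $I(w^2,\frac12+\frac w4)=(-w,\frac18)$. The return map to $\{z=\frac18\}$ is $\sqrt y$ on $[0,\frac14]$ and $g(y)$ elsewhere, with return time at most one.

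Choose disjoint intervals $J_k\subset(\frac14,\frac12)$ of length $2^{-k-3}$. Let $g$ map each of $2^{k^2}$ disjoint closed subintervals of $J_k$ onto $[0,2^{-2^k}]$. We can take $g$ of class $C^\infty$, since $2^{2^k}$ grows faster than every power of $2^{k^2}$. Taking $k$ square roots maps $[0,2^{-2^k}]$ onto $[0,\frac12]\supset J_k$. We obtain horseshoes carrying invariant measures of entropy at least $k^2\log2/(k+1)$, for every $k$.
\end{example}

\section{Dynamics on the space of trajectories}\label{se.paths}

The letters $C$ and $c$ denote positive constants, which may change from line to line. Until the end of Section~\ref{se.visits} they are uniform over the family $I_\omega$. Our hypotheses and conclusions do not depend on the unit of time. We may therefore slow down the flow and assume that
\begin{equation}\label{eq.slow}
\dist(\varphi_t(I(D)),D)\ge c\quad\text{for }0\le t\le3.
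\end{equation}
This can be done uniformly in $\omega$, and locally uniformly in $\mathcal I$. In setting (T) we also shrink $D'$ and assume that no $\varphi$-arc of duration $3$ meets it twice. We extend $I$ to a neighborhood of $D$ in $X$, analytically in setting (A). Complex balls around $x\in X$ refer to the chart given by orthogonal projection to $T_xX$.

Cover $D$ by finitely many open sets in which $D'$ is the regular zero set of a function $\zeta$, analytic in setting (A). For small $\delta>0$ we have the following properties.
\begin{itemize}
\item[(G1)] A $\varphi$-arc of duration one meets $D$ at most $C$ times.
\item[(G2)] There is $C_0\ge2$ such that $|V\zeta(p)|\ge\delta^{C_0-1}$ if $p\in D$ and $\dist(p,S)\ge\delta$.
\item[(G3)] The set $S$ is covered by $C\delta^{2-d}$ balls of radius $\delta$.
\end{itemize}
These are clear in setting (T). In setting (A), (G1) follows from Weierstrass preparation and compactness, and (G2) from the \L ojasiewicz inequality \cite{BM}. Note here that a short path in $D'$ from $p$ to a tangency point outside $D$ crosses $\partial D$. Property (G3) holds because the tangency points form an analytic set of dimension at most $d-2$; see \cite{YC}.

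\begin{lemma}\label{le.match}
There is $C_1\ge4C_0$ such that the following holds for small $\delta$. Let $0\le t\le2\log(1/\delta)$ and $|x-x'|\le\delta^{C_1}$. Then $|\varphi_t(x)-\varphi_t(x')|\le\delta^{C_1/2}$.

If moreover $\varphi_t(x)\in D$ is at distance at least $\delta$ from $S$, there is exactly one $t'$ with $|t'-t|\le\delta^{C_0}$ and $\varphi_{t'}(x')\in D$. This point is not in $S$, and both $t'$ and $\varphi_{t'}(x')$ are $\delta^{-C_1/2}$-Lipschitz functions of $x'$. In setting {\rm(A)} they extend holomorphically, with the same Lipschitz bound, to the complex ball of radius $\delta^{C_1}$ around $x$.
\end{lemma}

\begin{proof}
The map $\varphi_t$ is $\delta^{-C}$-Lipschitz. In setting (A) it is also holomorphic, with this bound, on a complex ball of radius $\delta^{C+1}$. Let $q=\varphi_t(x)$. For $|y-q|\le\delta^{3C_0}$ and $|s|\le\delta^{C_0}$ we have
$$|\partial_s\zeta(\varphi_s(y))-V\zeta(q)|\le C\delta^{C_0}\le\tfrac12|V\zeta(q)|,\qquad|\zeta(y)|\le C\delta^{3C_0}.$$
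By the implicit function theorem, real or complex, there is a unique zero $s(y)$ in this range, and it is $\delta^{-C_0}$-Lipschitz in $y$. For real $y$, the corresponding point of $D'$ is within $C\delta^{C_0}$ of $q$, so it lies in $D\setminus S$. Take $y=\varphi_t(x')$ and $C_1$ large.
\end{proof}

Let $Z$ be the set of right continuous curves $\gamma:\R_0^+\to X$ such that:
\begin{itemize}
\item $\gamma$ follows $\varphi$ outside a discrete set of positive \emph{jump times};
\item at a jump time $t$, the \emph{jump point} $\gamma(t^-)$ lies in $D$, and $\gamma(t)=I(\gamma(t^-))$;
\item $\gamma(t)\notin D\setminus S$ for all $t>0$.
\end{itemize}
Thus a curve must jump on reaching $D\setminus S$, and may or may not jump on reaching $S$. By \eqref{eq.slow}, jump times are more than $3$ apart. A \emph{singular time} of $\gamma$ is a time $t>0$ with $\gamma(t^-)\in S$. Every $\gamma_x$ belongs to $Z$, and a curve $\gamma\in Z$ with no singular time equals $\gamma_{\gamma(0)}$. We give $Z$ the metric and the shift semiflow
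$$\rho(\gamma,\gamma')=\sum_{i\ge0}2^{-i}\int_i^{i+1}|\gamma(t)-\gamma'(t)|\,dt,\qquad(\sigma_t\gamma)(s)=\gamma(t+s).$$

\begin{lemma}\label{le.compact}
The space $Z$ is compact and $\sigma$ is a continuous semiflow on it. If $\gamma_k\to\gamma$, $t_k\to t>0$ and $\dist(\gamma_k(t_k),S)\to0$, then $t$ is a singular time of $\gamma$.
\end{lemma}

\begin{proof}
Given a sequence in $Z$, pass to a subsequence along which the initial points converge and, for each $j$, the $j$-th jump times converge in $[0,+\infty]$. Then the jump points with finite limit times converge too. This defines a curve $\gamma$ with the first two properties; if the first jump times tend to $0$, it starts at the limit of the first landing points. The convergence is locally uniform away from $0$ and the jump times of $\gamma$, so it holds in the metric $\rho$. A crossing of $D\setminus S$ persists for nearby arcs, so $\gamma$ has the third property.

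Along such a subsequence, $\gamma_k(t_k)$ can accumulate only at $\gamma(t^-)$ and $\gamma(t)$. If these differ, then $\gamma(t)\notin D$. This gives the last assertion. The continuity of $\sigma$ is the continuity of translations in $L^1_{\rm loc}$.
\end{proof}

Let $\cov_n(\delta,\eps)$ be the least integer such that every subset of $Z$ of $\rho_n$-diameter at most $\eps$ is covered by that many sets of $\rho_n$-diameter at most $\delta$. This is submultiplicative in $n$, so
\begin{equation}\label{eq.sub}
h(\delta,\eps):=\lim_{n\to\infty}\frac1n\log\cov_n(\delta,\eps)=\inf_n\frac1n\log\cov_n(\delta,\eps).
\end{equation}
Covering in two stages gives
\begin{equation}\label{eq.chain}
h(\delta,\eps)\le h(\delta,\eps')+h(\eps',\eps).
\end{equation}

\begin{proposition}\label{pr.reduce}
Suppose that each $\gamma\in Z$ has finitely many singular times, and that
\begin{equation}\label{eq.tail}
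\lim_{\eps\to0}\,\sup_{\delta>0}h(\delta,\eps)=0.
\end{equation}
Then conclusions {\rm(1)--(3)} of Theorem~\ref{the.A} hold.
\end{proposition}

\begin{proof}
The map $\iota(x)=\gamma_x$ is a Borel injection with $\iota\circ\psi_t=\sigma_t\circ\iota$. For $0<a<b$, the curves with a singular time in $[a,b]$ form a closed set, which each $\sigma_1$-orbit visits finitely often. By Poincar\'e recurrence this set is null for every $\sigma_1$-invariant measure. So all these measures are carried by $\iota(X)$, and $\iota_*:\mathcal M_\psi(X)\to\mathcal M_\sigma(Z)$ is a bijection preserving entropy.

For continuous $f$, the function $\hat f(\gamma)=\int_0^1f(\gamma(t))\,dt$ is continuous on $Z$, and $\int\hat f\,d\iota_*\mu=\int f\,d\mu$. Hence $\iota_*^{-1}$ is continuous. As $\mathcal M_\sigma(Z)$ is nonempty and compact, $\iota_*$ is a homeomorphism. The averages of $f$ along $\psi_t(x)$ and of $\hat f$ along $\sigma_t\gamma_x$, for $0\le t\le T$, differ by $O(1/T)$. This proves (1).

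Condition \eqref{eq.tail} implies that $\sigma_1$ is asymptotically entropy expansive: the topological entropy of the sets $\{\gamma':\rho(\sigma_i\gamma,\sigma_i\gamma')\le\eps\text{ for all }i\ge0\}$ tends to zero with $\eps$, uniformly in $\gamma$. By Misiurewicz's theorem \cite{M}, such a map has finite topological entropy and upper semicontinuous metric entropy. This proves (2).

Finally, $P(f)$ is the usual pressure of $\hat f$ for $\sigma_1$ on the closure of $\iota(X)$. By the variational principle \cite{W}, it is the supremum of $h_\nu(\sigma_1)+\int\hat f\,d\nu$ over the $\sigma_1$-invariant measures $\nu$. Replacing $\nu$ by the $\sigma$-invariant measure $\int_0^1(\sigma_t)_*\nu\,dt$ changes neither term. So $P(f)$ is the supremum in (3), and it is attained by (1) and (2).
\end{proof}

\section{Visits to the singular set}\label{se.visits}

In this section we prove the following result.

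\begin{proposition}\label{pr.sparse}
\begin{enumerate}
\item In setting {\rm(T)}, for $I$ in a residual subset of $\mathcal I$, every $\gamma\in Z$ has finitely many singular times.
\item In setting {\rm(A)}, for almost every $\omega$ there is $K$ such that, for $I=I_\omega$, all $n\ge K$ and all $\gamma\in Z$, the set
$$\{t\in[0,n]:\dist(\gamma(t),S)\le\delta_n\},\qquad\delta_n=\exp(-n^{K\log n}),$$
is covered by $K$ closed intervals of length one.
\end{enumerate}
\end{proposition}

By (G1), the second conclusion also implies that each curve has finitely many singular times.

\subsection{Chains with separated points}
Put $S_n=\bigcup_{0\le t\le n}\varphi_t(S)$.

\begin{lemma}\label{le.area}
There is $a>0$ such that, for $n\ge1$ and $0<\eta\le1$, the set of $p\in D$ with $\dist(p,S_n)\le2\sqrt\eta$ has $(d-1)$-volume at most $e^{Cn}\eta^a$.
\end{lemma}

\begin{proof}
Call this set $U$. We may assume that $\eta$ is small. The map $(p,t)\mapsto\varphi_t(p)$ sends $U\times[0,1]$ into the $C\sqrt\eta$-neighborhood of $S_{n+1}$, whose volume is at most $e^{Cn}\sqrt\eta$ by (G3). The map is at most $C$-to-one by (G1). Its Jacobian is at least $c\delta^{C_0-1}$ where $\dist(p,S)\ge\delta$, by (G2). The remaining points of $D$ have volume at most $C\delta$, by (G3). So $U$ has volume at most $e^{Cn}\sqrt\eta\,\delta^{1-C_0}+C\delta$. Take $\delta=\eta^{1/(2C_0)}$.
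\end{proof}

Fix an integer $K_0$ with $aK_0\ge d-1+a$. An \emph{$(n,\eta)$-chain} consists of points $p_0,\dots,p_k\in D$, with $1\le k\le n$, and times $t_1,\dots,t_k\in[0,n]$ such that
$$|\varphi_{t_j}(I(p_{j-1}))-p_j|\le\eta\quad\text{for }1\le j\le k.$$
An index $j\ge1$ is \emph{marked} if $\dist(p_j,S_n)\le\sqrt\eta$. The chain is \emph{$\xi$-exceptional} if $p_0,\dots,p_{k-1}$ are at mutual distances at least $\xi$ and one of the following holds:
\begin{enumerate}
\item[(i)] $p_k=p_0$ and some index is marked;
\item[(ii)] at least $K_0$ indices are marked.
\end{enumerate}

\begin{lemma}\label{le.count}
There is $B\ge1$ such that, for $n\ge2$, $0<\xi\le1/e$ and $0<\eta\le\xi/4$, the probability that $I_\omega$ has a $\xi$-exceptional $(n,\eta)$-chain is at most $\eta^a\xi^{-n^B}$.
\end{lemma}

\begin{proof}
First fix $k\le n$ points $p_0,\dots,p_{k-1}\in D$ at mutual distances at least $\xi/2$. We claim that for all $y_j\in X$ and $r>0$,
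\begin{equation}\label{eq.indep}
\mathbb P\big(|I_\omega(p_j)-y_j|\le r\text{ for all }j\big)\le\xi^{-n^C}r^{dk}.
\end{equation}
Condition on all $u_\alpha$, and on the $b_\alpha$ with $|\alpha|>n$. There remain $M\le N(n+1)^N$ real coefficients. The polynomial
$$\prod_{i\ne j}\frac{\langle x-p_i,p_j-p_i\rangle}{|p_j-p_i|^2}$$
has degree less than $n$ and coefficients bounded by $(C/\xi)^n$. It equals $1$ at $p_j$ and $0$ at the other points. So the linear part of the affine map from the remaining coefficients to $(b_\omega(p_j))_j\in\R^{Nk}$ has a right inverse of norm at most $\Lambda=e^{n^2}(C/\xi)^n$. By the coarea formula, this random vector has density at most $\Lambda^{Nk}(2\sqrt M)^M\le\xi^{-n^C}$. Since $\pi$ is a submersion, each condition in \eqref{eq.indep} confines $b_\omega(p_j)$ to a set of $N$-volume at most $Cr^d$. This proves \eqref{eq.indep}.

Now fix $k$, one of the types (i) and (ii), and a set of $m$ indices required to be marked, where $m=1$ or $m=K_0$ respectively. There are at most $n2^{n+1}$ choices. The tuples $(p_j,t_j)$ range over a manifold of dimension $q$, where $q=dk$ in type (i) and $q=dk+d-1$ in type (ii).

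If $I_\omega$ has such a chain, then the tuples within $\eta$ of it in each coordinate fill a volume at least $(c\eta)^q$. Each of these tuples has $p_0,\dots,p_{k-1}$ at mutual distances at least $\xi/2$, has $\dist(p_j,S_n)\le2\sqrt\eta$ at the chosen indices, and satisfies
$$|I_\omega(p_{j-1})-\varphi_{-t_j}(p_j)|\le e^{Cn}\eta\quad\text{for }1\le j\le k.$$
By Fubini's theorem, Lemma~\ref{le.area} and \eqref{eq.indep}, the expected volume of the set of tuples with these three properties is at most
$$(Cn)^{n+1}(e^{Cn}\eta^a)^m\,\xi^{-n^C}(e^{Cn}\eta)^{dk}.$$
Apply Markov's inequality, and note that $am+dk-q\ge a$ in both types.
\end{proof}

\subsection{Close returns}
Lemma~\ref{le.count} says nothing about trajectories which pass twice near the same point. We shall reduce them to short loops through $S$.

Fix a large $n$. The \emph{arc} of $p\in D$ is the curve $\varphi_t(I(p))$, $t\ge0$, stopped at its first meeting with $D\setminus S$ or at time $n$, whichever comes first. Write $p\to q$ if $q\in D$ lies on this arc. Let $\mathcal C(\delta)$ be the set of $p$ whose arc is at distance at most $\delta$ from $S$.

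\begin{lemma}\label{le.stable}
Let $n$ be large, $\delta\le e^{-n}$, $p\notin\mathcal C(2\delta)$ and $|p-p'|\le\delta^{2C_1}$. Then $p'\notin\mathcal C(\delta)$. If $p\to q$ and $p'\to q'$, then $|q-q'|\le\delta^{-C_1}|p-p'|$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{le.match} to $I(p)$ and $I(p')$. If the arc of $p$ ends in $D$ at time $t$, the trajectory of $I(p')$ meets $D\setminus S$ at a time $t'$ with $|t'-t|\le\delta^{C_1/2}$. So in all cases the arc of $p'$ lasts at most $\delta^{C_1/2}$ longer than that of $p$. It therefore stays within $C\delta^{C_1/2}<\delta$ of that arc, and $p'\notin\mathcal C(\delta)$.

If $p\to q$ and $p'\to q'$, then $q$ and $q'$ are the ends of the two arcs. The same argument with the roles exchanged shows that the durations differ by at most $\delta^{C_1/2}$. By the uniqueness in Lemma~\ref{le.match}, the arc of $p'$ ends at time $t'$. The Lipschitz bound in that lemma finishes the proof.
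\end{proof}

An \emph{$\eta$-path} of length $k$, where $1\le k\le n$, is a sequence $p_0,\dots,p_k\in D$ for which there are $q_j$ with $p_j\to q_j$ and $|q_j-p_{j+1}|\le\eta$. It is an \emph{$\eta$-loop} if also $p_k=p_0\in\mathcal C(\eta)$. Every $\eta$-path is an $(n,\eta)$-chain. If $p_j\in\mathcal C(\eta)$, then $q_j$ lies in $S$ or is the end of the arc, so $\dist(q_j,S_n)\le e^{Cn}\eta$. For large $n$ and $0\le\eta\le e^{-n^2}$ this gives
\begin{equation}\label{eq.marked}
p_j\in\mathcal C(\eta),\ j<k\quad\Longrightarrow\quad j+1\text{ is marked.}
\end{equation}

\begin{proof}[Proof of Proposition~\ref{pr.sparse}(1)]
For given $n$ and $\xi$, the impulses having a $\xi$-exceptional $(n,0)$-chain form a closed subset of $\mathcal I$. Letting $\eta\to0$ in Lemma~\ref{le.count}, we see that almost no $I_\omega$ belongs to it. Since $I_0$ is arbitrary and $\kappa$ is arbitrarily small, the set has empty interior. So a generic $I$ has no such chain, for any $n$ and $\xi$.

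Suppose that, for such an $I$, some $\gamma\in Z$ has infinitely many singular times. By (T) and (G1), each piece of $\gamma$ without jumps contains finitely many of them. So for large $n$, consecutive jump points of $\gamma$ give a $0$-path $p_0,\dots,p_k$ with $p_k$ and $K_0$ earlier terms in $\mathcal C(0)$. It is not exceptional, so \eqref{eq.marked} forces $p_i=p_j$ for some $i<j<k$.

A point outside $\mathcal C(0)$ has at most one successor. Hence $p_{i+s}=p_{j+s}$ for the first $s\ge0$ with $p_{j+s}\in\mathcal C(0)$, and there is a $0$-loop. A shortest $0$-loop has distinct points apart from its ends. It is exceptional of type (i), a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr.sparse}(2)]
Put $A=B+1$ and $\ell_i=\exp(-n^{Ai})$ for $i\ge1$. For large $n$, Lemma~\ref{le.count} bounds the probability of an $\ell_i$-exceptional $(n,\ell_{i+1})$-chain by $\ell_i^{\,an^A-n^B}\le\ell_i$. This is summable over $i$ and $n$. By the Borel--Cantelli lemma, for almost every $\omega$ and all large $n$,
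\begin{equation}\label{eq.good}
\text{there is no $\ell_i$-exceptional $(n,\ell_{i+1})$-chain, for any }i\ge1.
\end{equation}
Fix such $\omega$ and $n$.

\medskip\noindent\textbf{Step 1.} \emph{Let $p_0,\dots,p_k$ be an $\ell_{i+2}$-path with $p_k\in\mathcal C(\ell_{i+1})$, and let $|p_u-p_v|\le\ell_{i+2}$ for some $u<v$. Then there is $s$ with $0\le s\le k-v$ such that $p_{u+s},p_{v+s}\in\mathcal C(\ell_i)$ and $|p_{u+s}-p_{v+s}|\le\ell_i/2$.}
\smallskip

Put $\delta=\ell_{i+1}$, and let $s\ge0$ be the first integer with $p_{v+s}\in\mathcal C(2\delta)$. Since $\ell_{i+2}=\delta^{n^A}$ and $A\ge2$, Lemma~\ref{le.stable} gives by induction on $j\le s$
$$|p_{u+j}-p_{v+j}|\le(3\delta^{-C_1})^j\ell_{i+2}\le\delta^{2C_1}.$$
The same lemma, with $2\delta$ in place of $\delta$, then shows that $p_{u+s}\in\mathcal C(4\delta)\subset\mathcal C(\ell_i)$.

\medskip\noindent\textbf{Step 2.} \emph{For $j\ge0$, there is no $\ell_{3j+2}$-loop of length at most $2^j$.}
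\smallskip

For $j=0$ this follows from \eqref{eq.marked} and \eqref{eq.good}. Assume it for $j$, put $i=3j+2$, and suppose that $p_0,\dots,p_k$ is an $\ell_{i+3}$-loop with $k\le2^{j+1}$. By \eqref{eq.marked} and \eqref{eq.good} there are $u<v<k$ with $|p_u-p_v|<\ell_{i+2}$. Take $s$ from Step 1. Reading indices modulo $k$, both
$$p_{u+s},\dots,p_{v+s-1},p_{u+s}\qquad\text{and}\qquad p_{v+s},\dots,p_{k+u+s-1},p_{v+s}$$
are $\ell_i$-loops. Their lengths are positive and add up to $k$. One of them has length at most $2^j$, a contradiction.

\medskip\noindent\textbf{Step 3.} \emph{Conclusion.}
\smallskip

Let $i=3\lceil\log_2n\rceil+2$. By Step 2 there is no $\ell_i$-loop. Let $\gamma\in Z$. Its jump points in $(0,n]$ satisfy $p_0\to p_1\to\cdots$. Suppose that more than $K_0$ of these terms lie in $\mathcal C(\ell_{i+3})$, and let $p_k$ be the last one. By \eqref{eq.marked} and \eqref{eq.good}, two of $p_0,\dots,p_{k-1}$ are within $\ell_{i+2}$ of each other. Step 1 then produces an $\ell_i$-loop, which is impossible.

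Therefore $\gamma|_{[0,n]}$ comes within $\ell_{i+3}$ of $S$ only on its initial free arc and on at most $K_0$ other free arcs. For large $n$, the recurrence condition in (A) applies to each of them at distance $\ell_{i+3}$. Since $\ell_{i+3}\ge\exp(-n^{C\log n})$, the conclusion follows after enlarging $K$.
\end{proof}

\section{Entropy at small scales}\label{se.tail}

We now fix an impulse satisfying the conclusion of Proposition~\ref{pr.sparse} and prove \eqref{eq.tail}. By Proposition~\ref{pr.reduce}, this gives Theorems~\ref{the.A} and~\ref{the.B}.

\subsection{Sampling times}
Let $\eps$ be small, let $E\subset Z$ have $\rho_n$-diameter at most $\eps$, and fix a reference curve $\gamma\in E$. Each unit interval contains at most one jump of $\gamma$. By (G1) and compactness there are a constant $c_0>0$ and times $s_i\in(i+c_0,i+1)$, for $0\le i<n$, such that on $[s_i-c_0,s_i]$ the curve $\gamma$ does not jump and stays at distance at least $c_0$ from $D$.

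Any $\gamma'\in E$ is within $\eps/c_0$ of $\gamma$ at some time in that interval. From then until $s_i$ it follows $\varphi$ without meeting $D$. Thus
\begin{equation}\label{eq.sample}
|\gamma'(s_i)-\gamma(s_i)|\le C_2\eps\quad\text{for }\gamma'\in E,\ 0\le i<n.
\end{equation}
We call the intervals $(s_i,s_{i+1}]$ \emph{steps}, and $(0,s_0]$ and $(s_{n-1},n]$ the \emph{end intervals}. A curve jumps at most once in each of them. We shall use the following direct consequence of the smoothness of $\varphi$ and $I$.
\begin{itemize}
\item[(L)] Suppose that on one of these intervals two curves both jump or both do not, and that their starting points and jump times differ by at most $\eta$. Then the integral of their distance over the interval is at most $C\eta$.
\end{itemize}
A step is \emph{$\delta$-regular} if $\gamma$ stays at distance at least $\delta$ from $S$ during it.

\begin{lemma}\label{le.regular}
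Let $\delta$ be small and let $(s_i,s_{i+1}]$ be $\delta$-regular. A curve $\gamma'\in Z$ with $|\gamma'(s_i)-\gamma(s_i)|\le\delta^{2C_1}$ jumps in this step if and only if $\gamma$ does. Its jump time and $\gamma'(s_{i+1})$ are $\delta^{-C_1}$-Lipschitz functions of $\gamma'(s_i)$. In setting {\rm(A)} these functions are holomorphic, with the same bound, on the complex ball of radius $\delta^{2C_1}$.
\end{lemma}

\begin{proof}
Let $x=\gamma(s_i)$, $x'=\gamma'(s_i)$ and $\Delta=s_{i+1}-s_i$. Let $T$ be the time from $s_i$ to the jump of $\gamma$, or $T=\Delta$ if there is none in the step. A meeting of the $\varphi$-trajectory of $x'$ with $D$ during $[0,T]$ is at distance at least $\delta/2$ from $S$. By Lemma~\ref{le.match}, it occurs within time $\delta^{C_1/2}$ of a meeting of the $\varphi$-trajectory of $x$ with $D$.

If $\gamma$ does not jump, the latter trajectory misses $D$ during $[-c,\Delta+c]$, so $\gamma'$ does not jump. If $\gamma$ jumps, that trajectory misses $D$ during $[-c,T)$, and $T\le\Delta-c_0$. The first meeting for $x'$ then occurs at the time $t'$ given by Lemma~\ref{le.match}. It lies in $D\setminus S$, so $\gamma'(s_{i+1})=\varphi_{\Delta-t'}(I(\varphi_{t'}(x')))$. The bounds follow from that lemma.
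\end{proof}

\subsection{The transverse setting}
We use Yomdin's reparametrization theorem in the following form; see \cite[\S2]{Y}, \cite[\S3]{G87} and the proof of \cite[Theorem 2.2]{Bu97}. Those proofs deal with the sequence of maps obtained by localizing along an orbit, and use only uniform bounds on their derivatives.

\begin{theorem}[Yomdin]\label{th.yomdin}
Let $\mathcal G$ be a family of $C^\infty$ maps into $X$, defined on balls of $X$ of a fixed radius, and bounded in every $C^r$ norm. For each $\eta>0$ there are $\eps_0,C>0$ with the following property. Let $g_1,\dots,g_n\in\mathcal G$, $G_0=\mathrm{id}$ and $G_i=g_i\circ\dots\circ g_1$. Let $Y\subset X$ be such that, for $i<n$, the set $G_i(Y)$ is within $\eps_0$ of the center of the domain of $g_{i+1}$. Then $Y$ is covered by the images of at most $Ce^{\eta n}$ maps $\theta:[0,1]^d\to X$ for which all the $G_i\circ\theta$, $0\le i\le n$, are defined and $1$-Lipschitz.
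\end{theorem}

\begin{proposition}\label{pr.smooth}
Assume {\rm(T)}, and that every curve in $Z$ has finitely many singular times. For each $\eta>0$ and all small $\eps$ there is $C_\eps$ such that
$$\cov_n(\delta,\eps)\le C_\eps\,\delta^{-d}e^{2\eta n}\quad\text{for all }n\ge1,\ 0<\delta<1.$$
Moreover, $\int_{\{x:\gamma_x\in E\}}\|D\psi_n(x)^\wedge\|\,dx\le C_\eps e^{2\eta n}$ for each Borel set $E\subset Z$ of $\rho_n$-diameter at most $\eps$.
\end{proposition}

\begin{proof}
Let $Z_\beta$ be the closure of the set of curves which come within $\beta$ of $S$ during $[1,2]$. By Lemma~\ref{le.compact} and Poincar\'e recurrence, $\bigcap_{\beta>0}Z_\beta$ is null for all $\sigma_1$-invariant measures $\nu$. By compactness, $\max_\nu\nu(Z_\beta)\to0$ as $\beta\to0$. This maximum bounds the asymptotic frequency of visits to $Z_\beta$, uniformly over $Z$. So we can fix $\beta$ such that, for every reference curve, at most $\eta n+C$ steps fail to be $\beta$-regular.

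Take $\eps$ with $C_2\eps\le\beta^{2C_1}$. Divide $E$ into classes, according to a partition of the initial points into sets of diameter $\eps$, and according to which steps and end intervals contain a jump. By Lemma~\ref{le.regular} there are at most $C_\eps2^{\eta n}$ classes.

Within a class, the passage across a step or end interval of length $\Delta$ is given by a single map. It is either $\varphi_\Delta$ or $x\mapsto\varphi_{\Delta-t(x)}(I(\varphi_{t(x)}(x)))$, where $t(x)$ is the crossing time of $D'$. By transversality these maps are defined on balls of fixed radius and are bounded in every $C^r$ norm. By \eqref{eq.sample}, Theorem~\ref{th.yomdin} applies to the set $Y$ of initial points of the class.

Subdivide each cube into cubes of side $c\delta$. By (L), the curves of the class starting in the image of one small cube form a set of $\rho_n$-diameter at most $\delta$. This proves the first bound.

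If $G$ is the composition of all the maps, the graph of $G|_Y$ has $d$-volume at most $Ce^{\eta n}$. Its volume element is $\det(\mathrm{Id}+DG^*DG)^{1/2}\ge\|DG^\wedge\|$. Since $DG(x)=D\psi_n(x)$ whenever $\gamma_x$ is in the class, the second bound follows.
\end{proof}

This gives \eqref{eq.tail} and completes the proof of Theorem~\ref{the.A}.

\subsection{The analytic setting}
Here we pass from one scale $\eps$ to the scale $\eps^2$, at a cost which is summable over the scales.

\begin{proposition}\label{pr.analytic}
Assume {\rm(A)}, and let $I$ be an analytic impulse satisfying the conclusion of Proposition~\ref{pr.sparse}(2). For all large integers $L$ and $\eps=e^{-L}$,
$$h(\eps^2,\eps)\le\frac C{(\log L)^2}.$$
\end{proposition}

\begin{proof}
Put
$$n=L^2,\qquad m=\lceil(\log L)^4\rceil .$$
We shall apply Proposition~\ref{pr.sparse}(2) on both time scales $m$ and $n$. Let $E$, $\gamma$ and $s_i$ be as above. We express points near $\gamma(s_i)$ in the chart centered at $\gamma(s_i)$.

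\medskip\noindent\textbf{Step 1.} \emph{Blocks.}
\smallskip

Call a step regular if it is $\delta_m$-regular, and irregular otherwise. Proposition~\ref{pr.sparse}(2), applied to shifts of $\gamma$, shows that there are at most $Cn/m$ irregular steps. So the steps can be grouped into $J\le Cn/m$ consecutive \emph{blocks}, each of which is one irregular step or a run of at most $m$ regular steps. Since $\log(m^{K\log m})=O((\log\log L)^2)$, for large $L$ we have
$$\delta_m^{\,C_1(m+2)}\ge\sqrt\eps .$$
By Lemma~\ref{le.regular}, all curves of $E$ cross a regular block by the same map. This map is holomorphic and bounded on the complex ball of radius $\sqrt\eps$. The sample points and jump times inside the block are $\eps^{-1}$-Lipschitz functions of the starting point.

\medskip\noindent\textbf{Step 2.} \emph{Analytic equations.}
\smallskip

Consider the compact set of $(x,t)\in X\times[0,2]$ with $\varphi_t(x)\in D$. By Weierstrass preparation, each of its points has a complex neighborhood on which
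$$\zeta(\varphi_t(x))=U(x,t)\,W(x,t).$$
Here $U$ is bounded away from $0$ and $\infty$, and $W$ is a monic polynomial in $t$ with bounded holomorphic coefficients in $x$. We take the neighborhood so small that the maps $(x,t)\mapsto\varphi_{\Delta-t}(I(\varphi_t(x)))$, for $0\le\Delta\le2$, are holomorphic on it with images of small diameter. Cover the compact set by finitely many polydiscs, each of which still lies in such a neighborhood after dilation by $16$. Let $k_0$ bound the degrees of the polynomials $W$. None of this depends on $L$.

Divide $E$ into at most $C^J$ classes by recording, for each irregular step, whether the curve jumps and, if so, a polydisc containing its starting point and jump time. Fix a class. To a curve $\gamma'$ in it associate its \emph{data}
$$z=(x_0,t_0,x_1,\dots,t_{J-1},x_J).$$
The $x_j$ are its positions at the endpoints of the blocks. If block $j$ is an irregular step with a jump, $t_j$ is the jump time measured from the start of the step; otherwise $t_j=0$. The data satisfy equations which depend only on the class:
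\begin{equation}\label{eq.system}
W_j(x_j,t_j)=0,\qquad x_{j+1}=G_j(x_j,t_j),\qquad0\le j<J.
\end{equation}
For an irregular step with a jump, $W_j$ and $G_j$ are the functions just described. For the other blocks $W_j(x,t)=t$, and $G_j$ depends only on $x$.

In every case, $W_j$ and $G_j$ are holomorphic and bounded by $C$ on a domain
$$\{|x|<\sqrt\eps,\ |t-t_j^*|<8r_j\},$$
where $r_j\ge c$, and the data satisfy $|x_j|\le C_2\eps$ and $|t_j-t_j^*|\le r_j$. Put
$$\Omega_j=\{|x|\le2C_2\eps,\ |t-t_j^*|\le2r_j\}.$$
By Cauchy's estimates, $G_j$, $W_j$ and $\partial_tW_j$ are $\eps^{-1}$-Lipschitz on $\Omega_j$.

Let $\beta=\eps^5\delta_n^{C_0}$. By Proposition~\ref{pr.sparse}(2), at most $K$ jump points of $\gamma'$ in $(0,n]$ are at distance less than $\delta_n$ from $S$. By (G2), for each curve of the class,
\begin{equation}\label{eq.simple}
|\partial_tW_j(x_j,t_j)|\ge\beta\quad\text{for all but at most $K$ values of $j$.}
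\end{equation}

\medskip\noindent\textbf{Step 3.} \emph{An algebraic approximation.}
\smallskip

Set
$$R=\big\lceil k_0^K(2n+2)\log(1/\beta)\big\rceil .$$
Since $\log(1/\delta_n)=n^{K\log n}$, we have $\log R\le C(\log L)^2$. Replace $G_j$, and the coefficients of $W_j$, by their Taylor polynomials of degree $R$. This gives polynomials $\tilde G_j$ and $\tilde W_j$, with $\tilde W_j$ monic in $t$. On $\Omega_j$, the errors in $G_j$, $W_j$ and $\partial_tW_j$ are at most $C4^{-R}\le e^{-R}$.

Let $\Gamma\subset\mathbb C^{(d+1)J+d}$ be the set of all complex solutions of \eqref{eq.system} with $\tilde W_j,\tilde G_j$ in place of $W_j,G_j$. It is defined by $(d+1)J$ equations, and its projection to the coordinate $x_0$ has finite fibers. So it has pure complex dimension $d$. By B\'ezout's inequality,
\begin{equation}\label{eq.degree}
\deg\Gamma\le(R+k_0)^{(d+1)J}.
\end{equation}

We claim that the data $z$ of every curve in the class are within $\eps^4/4$ of $\Gamma$. Recall that a monic polynomial $Q$ of degree $k$ has a complex root within distance
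\begin{equation}\label{eq.root}
\min\big\{|Q(t)|^{1/k},\ k|Q(t)/Q'(t)|\big\}
\end{equation}
of any $t$. This follows by writing $Q$ and $Q'/Q$ in terms of the roots.

Define $a_0=e^{-R}$. Put $a_{j+1}=\beta^{-2}a_j$ if the inequality in \eqref{eq.simple} holds at $j$, and $a_{j+1}=\beta^{-2}a_j^{1/k_0}$ otherwise. The second rule is used at most $K$ times and $J\le n$, so
$$\log(1/a_j)\ge Rk_0^{-K}-2n\log(1/\beta)\ge2\log(1/\beta).$$
That is, $a_j\le\beta^2$ for all $j$. Starting with $\tilde x_0=x_0$, we construct $\tilde z\in\Gamma$ such that
$$|\tilde x_j-x_j|+e^{-R}\le a_j,\qquad|\tilde t_j-t_j|\le a_{j+1}.$$
Given $\tilde x_j$, the polynomial $Q=\tilde W_j(\tilde x_j,\cdot)$ satisfies
$$|Q(t_j)|\le a_j/\eps,\qquad|Q'(t_j)-\partial_tW_j(x_j,t_j)|\le a_j/\eps\le\beta/2 .$$
By \eqref{eq.root}, its root $\tilde t_j$ nearest to $t_j$ satisfies $|\tilde t_j-t_j|\le2k_0a_j/(\eps\beta)$ under the first rule, and $|\tilde t_j-t_j|\le(a_j/\eps)^{1/k_0}$ under the second. In both cases this is at most $a_{j+1}$, so $(\tilde x_j,\tilde t_j)\in\Omega_j$. Put $\tilde x_{j+1}=\tilde G_j(\tilde x_j,\tilde t_j)$. Since $\beta\le\eps^5$,
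$$|\tilde x_{j+1}-x_{j+1}|+e^{-R}\le\eps^{-1}\big(a_j+|\tilde t_j-t_j|\big)+2e^{-R}\le a_{j+1}.$$
This completes the construction. We get $|\tilde z-z|\le C\sqrt n\,\beta^2\le\eps^4/4$, as claimed.

\medskip\noindent\textbf{Step 4.} \emph{Counting.}
\smallskip

Let $v_d$ be the volume of the unit ball of $\mathbb C^d$. For an algebraic set $\Gamma$ of pure dimension $d$, in any ambient dimension, Lelong's monotonicity theorem gives
$$v_d\,r^{2d}\le\operatorname{vol}_{2d}\big(\Gamma\cap B(w,r)\big)\le v_d\,r^{2d}\deg\Gamma\qquad(w\in\Gamma,\ r>0);$$
see \cite{Ch}. Take a maximal $\eps^4$-separated set of data of the class. The corresponding points of $\Gamma$ are $\eps^4/2$-separated and have norm at most $C\sqrt n$. The balls of radius $\eps^4/4$ around them are disjoint. Comparing volumes, their number is at most $(C\sqrt n\,\eps^{-4})^{2d}\deg\Gamma$.

The class is thus divided into that many sets, on each of which the data vary by at most $2\eps^4$. By Step 1, all sample points and all jump times in the steps then vary by at most $C\eps^3$. Subdivide once more, into at most $\eps^{-C}$ sets, so that on each end interval the presence of a jump is fixed and the starting point and jump time vary by at most $\eps^3$. By (L), the resulting sets have $\rho_n$-diameter at most $C\eps^3\le\eps^2$.

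Taking all classes into account and using \eqref{eq.degree}, we obtain
$$\frac1n\log\cov_n(\eps^2,\eps)\le\frac{CJ\log R+CL}n\le\frac{C(\log L)^2}m+\frac CL\le\frac C{(\log L)^2}.$$
The proposition follows from \eqref{eq.sub}.
\end{proof}

Let $\eps_j=\exp(-2^j)$, so that $\eps_{j+1}=\eps_j^2$. By Proposition~\ref{pr.analytic} and \eqref{eq.chain}, for large $j$,
$$\sup_{\delta>0}h(\delta,\eps_j)\le\sum_{i\ge j}h(\eps_{i+1},\eps_i)\le C\sum_{i\ge j}\frac1{i^2}.$$
This gives \eqref{eq.tail} and completes the proof of Theorem~\ref{the.B}.

\section{Uniqueness of equilibrium states}\label{se.unique}

Here we prove Theorem~\ref{the.C}. Given $I\in\mathcal I$, put $r=\tau_1\circ I$ and define the return map
$$F(p)=\varphi_{r(p)}(I(p))\quad\text{on }\{p\in D:r(p)<\infty\}.$$
Let $\mathcal N$ be the set of $F$-invariant probability measures $\nu$ with $\int r\,d\nu<\infty$. Each $\nu\in\mathcal N$ gives an impulsive invariant measure
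$$\mu_\nu=\frac1{\int r\,d\nu}\int\!\!\int_0^{r(p)}\delta_{\varphi_s(I(p))}\,ds\,d\nu(p).$$
Conversely, let $\mu$ be impulsive. In its natural extension, almost every two-sided trajectory jumps infinitely often in both directions, and it determines its jump times and jump points. So this extension is the special flow, with roof $r$, over the natural extension of $(F,\nu)$ for a unique $\nu\in\mathcal N$. Thus $\mu=\mu_\nu$, and Abramov's formula \cite{Ab} gives $h_\mu=h_\nu(F)/\int r\,d\nu$.

Fix $f$ and define
$$Q(I)=\sup_{\nu\in\mathcal N}\Big(h_{\mu_\nu}+\int f\,d\mu_\nu\Big)\in[-\infty,+\infty].$$
For a monomial $v(x)=x^\alpha$, put $I^t(p)=\varphi_{tv(p)}(I(p))$. Let $J$ be the largest interval around $0$ on which $I^t\in\mathcal I$. For $t\in J$, the impulse $I^t$ has the same return map $F$, and its return time is $r-tv$.

\begin{lemma}\label{le.diff}
If $Q(I)$ is finite, then $q(t)=Q(I^t)$ has finite one-sided derivatives everywhere on $J$. They agree outside a countable set. If $q$ is differentiable at $0$ and $\nu$ attains the supremum $Q(I)$, then
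\begin{equation}\label{eq.derivative}
q'(0)=\frac{\int v\,\big(Q(I)-f\circ I\big)\,d\nu}{\int r\,d\nu}.
\end{equation}
\end{lemma}

\begin{proof}
We have $q=\sup_{\nu\in\mathcal N}\Phi_\nu$, where
$$\Phi_\nu(t)=\frac{h_\nu(F)+\int\!\int_{tv(p)}^{r(p)}f(\varphi_s(I(p)))\,ds\,d\nu(p)}{\int(r-tv)\,d\nu},\qquad
\Phi_\nu'(t)=\frac{\int v\,\big(\Phi_\nu(t)-f\circ I^t\big)\,d\nu}{\int(r-tv)\,d\nu}.$$
On a compact subinterval of $J$, the function $r-tv$ is bounded away from zero and comparable to $r$. So the $\Phi_\nu$ are uniformly bounded there. The $\Phi_\nu'$ are then uniformly bounded, with a common modulus of continuity $w$.

Write $q[a,b]$ for the difference quotient of $q$. Let $a<b<c$. Choosing $\nu$ almost optimal at $b$ gives $q[a,b]\le q[b,c]+w(c-a)$. Since $q[a,c]$ is an average of these two quotients, $q[a,b]\le q[a,c]+w(c-a)$. Letting first $b$ and then $c$ tend to $a$ shows that the right derivative exists. The left derivative is treated in the same way. The one-sided derivatives of a real function can exist and differ at only countably many points.

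Finally, if $\nu$ is optimal at $0$, then $\Phi_\nu\le q$ with equality at $0$. So $q'(0)=\Phi_\nu'(0)$.
\end{proof}

Let $\mathcal E_v$ be the set of $I\in\mathcal I$ such that $Q(I)$ is finite and $q$ is not differentiable at $0$.

\begin{lemma}\label{le.small}
The set $\mathcal E_v$ is meagre, and $I_\omega\notin\mathcal E_v$ for almost every $\omega$.
\end{lemma}

\begin{proof}
The functions $r$ and $F$ are Borel in $(I,p)$. Hence the condition $\nu\in\mathcal N$ and the value $\Phi_\nu(0)$ are Borel in $(I,\nu)$; for the entropy, use a fixed refining sequence of finite partitions. So $\{Q>a\}$ is a Suslin set for each $a$. By Lemma~\ref{le.diff}, an impulse with $Q(I)$ finite lies outside $\mathcal E_v$ exactly when
$$k\big(Q(I^{1/k})+Q(I^{-1/k})-2Q(I)\big)\to0\quad\text{as }k\to\infty .$$
Thus $\mathcal E_v$ and its continuous preimages belong to the $\sigma$-algebra generated by the Suslin sets. They are therefore universally measurable and have the Baire property \cite{K}.

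Changing only the coefficient $u_\alpha$ moves $I_\omega$ along a curve $t\mapsto I^t$. By Lemma~\ref{le.diff}, this curve lies in $\mathcal E_v$ for at most countably many $t$. Fubini's theorem gives the second assertion.

For the first, take an open set $\mathcal U\subset\mathcal I$ and $a>0$ such that $I^t\in\mathcal I$ for all $I\in\mathcal U$ and $|t|<a$. For each such $I$, the set of $t$ with $I^t\in\mathcal E_v$ is countable. By the Kuratowski--Ulam theorem \cite{K}, there are arbitrarily small $t$ for which $\{I\in\mathcal U:I^t\in\mathcal E_v\}$ is meagre. The maps $I\mapsto I^t$ form a continuous flow on $C^\infty(D,X)$. So $\mathcal E_v$ is meagre near every point of $\mathcal U$, and hence is meagre.
\end{proof}

Now take $I$ satisfying the conclusions of Theorem~\ref{the.A} or~\ref{the.B}, and outside $\mathcal E_v$ for every monomial $v$. If $\mu_\nu$ is an equilibrium state of $f$, then $Q(I)=P(f)$ is finite. By \eqref{eq.derivative} and the Stone--Weierstrass theorem, the signed measure
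$$\frac{P(f)-f\circ I}{\int r\,d\nu}\;\nu$$
is the same for all such $\nu$. If $P(f)\notin f(I(D))$, we may divide by $P(f)-f\circ I$ and normalize, which determines $\nu$. This proves Theorem~\ref{the.C}.

\section{Lebesgue typical trajectories}\label{se.leb}

We finish with the proof of Theorem~\ref{the.E}. Take $I$ in the residual set of Proposition~\ref{pr.sparse}(1), and fix $f$ and $\eta>0$. By uniform continuity, for small $\eps$ the integral $\int_0^nf(\gamma(t))\,dt$ varies by at most $\eta n$ on sets of $\rho_n$-diameter $\eps$.

Choose a maximal set $E_n\subset X$ whose trajectories are $\eps/2$-separated for $\rho_n$. The closed $\rho_n$-balls of radius $\eps/2$ around these trajectories cover $\iota(X)$. By Proposition~\ref{pr.smooth}, the integral in \eqref{eq.volume} is at most
$$C_\eps\,e^{3\eta n}\sum_{x\in E_n}\exp\int_0^nf(\psi_t(x))\,dt .$$
As $\eta$ is arbitrary, this proves \eqref{eq.volume}.

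By \eqref{eq.volume}, Markov's inequality and the Borel--Cantelli lemma, Lebesgue almost every $x$ satisfies
$$\limsup_{n\to\infty}\frac1n\Big(\int_0^nf(\psi_t(x))\,dt+\log\|D\psi_n(x)^\wedge\|\Big)\le P(f)$$
for all $f$ in a countable dense set. Both sides are $1$-Lipschitz in $f$, so the inequality holds for all continuous $f$. Let $\mu$ be the limit of the empirical measures of such a point along $n_k$. It is invariant by Theorem~\ref{the.A}(1), and
$$\limsup_{k\to\infty}\frac1{n_k}\log\|D\psi_{n_k}(x)^\wedge\|\le\inf_f\Big(P(f)-\int f\,d\mu\Big).$$
By Theorem~\ref{the.A}, entropy is an upper semicontinuous affine function on the compact convex set $\mathcal M_\psi(X)$, and $P$ is its Legendre transform. By Fenchel--Moreau duality the infimum equals $h_\mu$. This proves Theorem~\ref{the.E}.

\end{document}
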